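\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Fourier transform of Knapp--Stein kernels]{The Fourier transform of Knapp--Stein kernels for rank one orthogonal groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arends, Bang-Jensen and Frahm diagonalized the Fourier transform of the Knapp--Stein kernels for the vector-valued principal series of $\SO_0(n+1,1)$. We give a short proof of their formula which uses only rotations and dilations. It rests on the fact that the reflection along a vector anticommutes with the infinitesimal rotations in the planes through that vector.\\
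The proof also determines the scalar factor left open in the original formula. This factor had been stated to have no zeros, but turns out to vanish exactly where the kernel is a polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

The invariant Hermitian forms on the principal series of a semisimple Lie group are built from the intertwining operators of Knapp and Stein~\cite{KS}. For $G=\SO_0(n+1,1)$, $n>1$, these operators are convolutions on $\R^n$ with matrix-valued kernels. Their kernels and images, and the positivity of the associated forms, can therefore be read off once the Fourier transform of the convolution kernel is diagonalized.

For the spherical principal series this is the classical formula for the Riesz distributions~\cite{GS}. Symmetric traceless tensors are treated in \cite{DMPPT}, and differential forms by Fischmann--{\O}rsted~\cite{FO}. The general case is the main theorem of Arends--Bang-Jensen--Frahm~\cite{ABF}, who use it to realize the unitary dual of $G$ on explicit $L^2$-spaces. Their proof passes through the action of the Lie algebra of $G$ in the Fourier transformed picture. This action involves second order differential operators with matrix coefficients, and most of the work goes into decomposing them.

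The purpose of this note is to show that the formula follows from a linear algebra identity for reflections. The group $G$ plays no role in the computation. We begin with the precise statements.

\subsection*{The Knapp--Stein kernels}

Put $\rho=\frac n2$ and $m=\lfloor\frac{n+1}{2}\rfloor$. Let $(\sigma,V_\sigma)$ be an irreducible representation of $M=\SO(n)$ which extends to $\mathrm{O}(n)$; this is what is meant by \emph{self-dual} in \cite{ABF}. Its highest weight has the form $\sigma_1\geq\ldots\geq\sigma_{m-1}\geq\sigma_m=0$, where for odd $n$ the last entry is added by convention. With $s_x=I_n-2xx^t/\|x\|^2$ denoting the reflection along $x$, the kernel in question is
$$ K_{\sigma,\lambda}(x)=\frac{1}{\Gamma(\lambda)}\,\|x\|^{2\lambda-n}\,\sigma(s_x) \qquad (x\in\R^n\setminus\{0\},\ \Re\lambda>0). $$
The two extensions of $\sigma$ give kernels of opposite sign, and we choose one in Lemma~\ref{lem:Q}. Convolution with $K_{\sigma,\lambda}$ defines the intertwining operator $A_{\sigma,\lambda}:I_{\sigma,\lambda}\to I_{\sigma,-\lambda}$ between principal series in the non-compact picture.

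\subsection*{The Fourier transform of the kernels}

The stabilizer $M_\xi\simeq\SO(n-1)$ of $\xi\neq0$ decomposes $V_\sigma$ into pairwise inequivalent irreducible subspaces $W_\tau(\xi)$, labelled by their highest weights $\tau\preceq\sigma$. Using the Pochhammer symbol $(z)_k=z(z+1)\cdots(z+k-1)$, we put
$$ p_\tau(\lambda)=\prod_{i=1}^{m-1}\bigl(\rho-i+\sigma_{i+1}-\lambda\bigr)_{|\tau_i|-\sigma_{i+1}}\bigl(\rho-i+|\tau_i|+\lambda\bigr)_{\sigma_i-|\tau_i|},
\qquad \gamma(\lambda)=\frac{\pi^{\rho}\,4^{\lambda}}{\Gamma(\rho+\sigma_1-\lambda)}. $$
Our Fourier transform is $\widehat f(\xi)=\int_{\R^n}e^{-i\langle x,\xi\rangle}f(x)\,dx$.

\begin{thmalph}[see Theorem~\ref{thm:main}]\label{thm:A}
The kernels $K_{\sigma,\lambda}$ extend to an entire and nowhere vanishing family of tempered distributions. For every $\lambda\in\C$, the Fourier transform $\widehat K_{\sigma,\lambda}$ is smooth away from the origin, where it equals
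$$ \widehat K_{\sigma,\lambda}(\xi)=\gamma(\lambda)\,\|\xi\|^{-2\lambda}\sum_{\tau\preceq\sigma}p_\tau(\lambda)\,\pr_{W_\tau(\xi)} \qquad(\xi\in\R^n\setminus\{0\}). $$
\end{thmalph}

\begin{coralph}[see Corollary~\ref{cor:operators}]\label{cor:B}
For all $\lambda\in\C$ and all $f\in I_{\sigma,\lambda}$ we have, on $\R^n\setminus\{0\}$,
$$ \widehat{A_{\sigma,\lambda}f}(\xi)=\gamma(\lambda)\,\|\xi\|^{-2\lambda}\sum_{\tau\preceq\sigma}p_\tau(\lambda)\,\pr_{W_\tau(\xi)}\widehat f(\xi). $$
\end{coralph}

These are Theorem~A and Theorem~3.5 of \cite{ABF}, with one addition and one correction. The addition is the value of $\gamma$. The correction is that $\gamma$ is described there as nowhere vanishing, which fails for every holomorphic normalization of the kernels (see Remark~\ref{rem:zeros}).

\subsection*{Idea of the proof}

The function $Q(x)=\|x\|^{2\sigma_1}\sigma(s_x)$ is a polynomial. Hence $\widehat K_{\sigma,\lambda}$ is obtained by applying $Q(\partial)$ to a power of $\|\xi\|$, and its eigenvalues are $\gamma(\lambda)\|\xi\|^{-2\lambda}$ times polynomials in $\lambda$ of degree $\sigma_1$. Next, $s_x$ anticommutes with $vx^t-xv^t$ for every $v$. This relation is \emph{linear} in $x$, so it becomes a \emph{first order} differential equation for $\widehat K_{\sigma,\lambda}$. All first derivatives are known from rotations and dilations, so the equation turns into a recursion for the eigenvalues. A comparison of degrees finishes the proof.

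Several ingredients have precedents. Differentiating a Riesz distribution is the method of \cite{FO} for differential forms. The recursion is the one found in \cite{ABF}, and extracting such recursions from a commutator with a Casimir operator is the spectrum generating technique of Branson--\'Olafsson--{\O}rsted~\cite{BOO}. Up to normalization, our matrix equation \eqref{eq:matrix} also appears in the work of Delius--MacKay--Short~\cite[Section 2.1]{DMS} on rational reflection matrices, where it is solved along a branching graph. The contribution of this note is the derivation of that equation from the anticommutation relation, together with the degree argument. No result of these papers is used in the proofs.

\section{Representations of orthogonal groups and Riesz distributions}

This section collects the classical facts that we need and the properties of the polynomial $Q$. We abbreviate $\ell=\sigma_1$ and write $\{S,T\}=ST+TS$.

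\subsection{Restriction to \texorpdfstring{$\SO(n-1)$}{SO(n-1)}}

Let $X_{jk}=e_je_k^t-e_ke_j^t\in\mathfrak{so}(n)$, and put
$$ L_{jk}=d\sigma(X_{jk})\quad(1\leq j,k\leq n),\qquad Y_j=L_{j1}\quad(2\leq j\leq n). $$
The $X_{jk}$ with $j,k\geq2$ span the Lie algebra of $M_{e_1}$. The $X_{j1}$ span a complement, on which $M_{e_1}$ acts by its standard representation. Denote by $\varepsilon_1,\ldots,\varepsilon_{m-1}$ the standard basis of $\mathbb{Z}^{m-1}$. The following can be found in \cite[Chapters V and IX]{Knapp}.
\begin{enumerate}
\item[(a)] Under $M_{e_1}$ we have the multiplicity-free decomposition $V_\sigma=\bigoplus_{\tau\preceq\sigma}W_\tau$. Here $\tau\preceq\sigma$ means that $\tau\in\mathbb{Z}^{m-1}$ satisfies $\sigma_i\geq|\tau_i|\geq\sigma_{i+1}$ for all $i$, and $\tau_i\geq0$ unless $i=\frac{n-1}{2}$.
\item[(b)] The Casimir operator $C=-\frac12\sum_{a,b\geq2}L_{ab}^2$ acts on $W_\tau$ by the scalar $c(\tau)=\sum_i\tau_i(\tau_i+n-1-2i)$.
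\item[(c)] Every highest weight in $\C^{n-1}\otimes W_\tau$ is the sum of $\tau$ and a weight of $\C^{n-1}$. Hence $Y_jW_\tau$ lies in the sum of $W_\tau$ and the spaces $W_{\tau\pm\varepsilon_i}$.
\end{enumerate}
We set $W_\tau(\xi)=\sigma(g)W_\tau$ for any $g\in M$ with $ge_1=\xi/\|\xi\|$. Two of the weights $\tau\preceq\sigma$ will be singled out:
$$ \tau^+=(\sigma_1,\ldots,\sigma_{m-1})\qquad\text{and}\qquad\tau^-=(\sigma_2,\ldots,\sigma_m). $$

\subsection{Reflections}

\begin{lemma}\label{lem:Q}
There is an extension of $\sigma$ to $\mathrm{O}(n)$ for which $\sigma(s_{e_1})$ is the identity on $W_{\tau^+}$. The function $Q(x)=\|x\|^{2\ell}\sigma(s_x)$ is a homogeneous polynomial of degree $2\ell$, and for $g\in M$ and $1\leq j\leq n$ it satisfies
\begin{equation}\label{eq:Q}
Q(gx)=\sigma(g)Q(x)\sigma(g)^{-1},\qquad \sum_{k=1}^n\{L_{jk},x_kQ(x)\}=0.
\end{equation}
\end{lemma}

\begin{proof}
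The tensor product $\bigotimes_{i=1}^{m-1}(\bigwedge^i\C^n)^{\otimes(\sigma_i-\sigma_{i+1})}$ has $\ell$ factors and contains $V_\sigma$ exactly once, as its highest component. Since $\sigma_m=0$, conjugation by $\mathrm{O}(n)$ preserves the class of $\sigma$, so this component is $\mathrm{O}(n)$-stable. On each factor, $\|x\|^2s_x$ acts by $\omega\mapsto\|x\|^2\omega-2x\wedge\iota_x\omega$, which is quadratic in $x$. Thus $Q$ is a homogeneous polynomial of degree $2\ell$. The involution $\sigma(s_{e_1})$ commutes with $M_{e_1}$, so it acts on $W_{\tau^+}$ by a sign. Twisting by the determinant if necessary, we make this sign $+1$.

The first identity follows from $s_{gx}=gs_xg^{-1}$. For the second, let $X=\sum_kx_kX_{jk}=e_jx^t-xe_j^t$. Since $s_xx=-x$ and $s_xe_j\in e_j+\R x$, we have $s_xXs_x^{-1}=-X$. Hence $d\sigma(X)$ anticommutes with $\sigma(s_x)$.
\end{proof}

\subsection{Riesz distributions}

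By \cite[Chapter I, \S3.9 and Chapter II, \S3.3]{GS}, the functions $r_\mu(x)=\|x\|^{2\mu-n}/\Gamma(\mu)$, $\Re\mu>0$, extend to an entire family of tempered distributions. Away from the origin these are given by the same expression, and
\begin{equation}\label{eq:Riesz}
\widehat{r}_\mu=\pi^\rho4^\mu\,r_{\rho-\mu}\qquad(\mu\in\C).
\end{equation}

\section{Eigenvalues of the Fourier transformed kernel}

We show that the eigenvalues are essentially polynomials in $\lambda$, derive a recursion for these polynomials, and solve it.

\subsection{Reduction to polynomials}

Let $b(\lambda)=(\lambda-1)(\lambda-2)\cdots(\lambda-\ell)$. By the chain rule, for fixed $\xi\neq0$ the matrix $\|\xi\|^{2\lambda}\,Q(\partial)\|\xi\|^{2\ell-2\lambda}$ is a polynomial in $\lambda$ with leading term $(2\lambda)^{2\ell}\sigma(s_\xi)$. It vanishes at $\lambda=1,\ldots,\ell$, because then $\|\xi\|^{2\ell-2\lambda}$ is a polynomial in $\xi$ of degree less than $2\ell$. We may therefore define smooth functions $R_\lambda$ on $\R^n\setminus\{0\}$ by
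\begin{equation}\label{eq:R}
Q(\partial)\|\xi\|^{2\ell-2\lambda}=(-4)^\ell\,b(\lambda)R_\lambda(\xi),
\end{equation}
and $\|\xi\|^{2\lambda}R_\lambda(\xi)$ is a polynomial in $\lambda$ with leading term $(-\lambda)^\ell\sigma(s_\xi)$.

\begin{lemma}\label{lem:FT}
The family $K_{\sigma,\lambda}$ extends to an entire family of tempered distributions, and $\widehat K_{\sigma,\lambda}=\gamma(\lambda)R_\lambda$ on $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
The family is holomorphic for $\Re\lambda>0$. Since $\Gamma(\lambda)=b(\lambda)\Gamma(\lambda-\ell)$, we have $b(\lambda)K_{\sigma,\lambda}=Q\,r_{\lambda-\ell}$ for $\Re\lambda>\ell$. The right hand side is entire and $b$ has no zeros with $\Re\lambda<1$, which gives the extension. By \eqref{eq:Riesz} and \eqref{eq:R} we have, away from the origin,
\begin{equation*}
b(\lambda)\widehat K_{\sigma,\lambda}=Q(i\partial)\,\widehat r_{\lambda-\ell}=(-4)^{-\ell}\gamma(\lambda)\,Q(\partial)\|\xi\|^{2\ell-2\lambda}=b(\lambda)\gamma(\lambda)R_\lambda.\qedhere
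\end{equation*}
\end{proof}

The function $R_\lambda$ is homogeneous of degree $-2\lambda$. Replacing $x$ by $\partial$ in \eqref{eq:Q} and applying the result to the radial function $\|\xi\|^{2\ell-2\lambda}$, we find
\begin{equation}\label{eq:Rproperties}
R_\lambda(g\xi)=\sigma(g)R_\lambda(\xi)\sigma(g)^{-1},\qquad\sum_{k=1}^n\{L_{jk},\partial_kR_\lambda(\xi)\}=0,
\end{equation}
first for $b(\lambda)\neq0$ and then for all $\lambda$ by continuity. In particular, $R_\lambda(e_1)$ commutes with $M_{e_1}$. By Schur's Lemma it acts on $W_\tau$ by a scalar $q_\tau(\lambda)$, and
\begin{equation}\label{eq:spectral}
R_\lambda(\xi)=\|\xi\|^{-2\lambda}\sum_{\tau\preceq\sigma}q_\tau(\lambda)\,\pr_{W_\tau(\xi)}.
\end{equation}
Each $q_\tau$ is a polynomial, and $q_{\tau^+}$ has leading term $(-\lambda)^\ell$.

\subsection{The recursion}

We call two distinct weights $\tau,\tau'\preceq\sigma$ \emph{linked} if some $Y_j$ has a non-zero component $W_\tau\to W_{\tau'}$ or $W_{\tau'}\to W_\tau$. By (c), linked weights differ by some $\pm\varepsilon_i$.

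\begin{lemma}\label{lem:recursion}
If $\tau$ and $\tau'=\tau+\varepsilon_i$ are linked, then
\begin{equation}\label{eq:recursion}
(h+\lambda)\,q_{\tau'}(\lambda)=(h-\lambda)\,q_\tau(\lambda),\qquad\text{where }h=\rho-i+\tau_i.
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R_\lambda(e_1)$. Homogeneity gives $\partial_1R_\lambda(e_1)=-2\lambda R$. For $k\geq2$ we have $X_{k1}e_1=e_k$, so differentiating the first identity in \eqref{eq:Rproperties} gives $\partial_kR_\lambda(e_1)=[Y_k,R]$. For $j\geq2$, the second identity at $\xi=e_1$ therefore reads
$$ 2\lambda\{Y_j,R\}=\sum_{k\geq2}\{L_{jk},[Y_k,R]\}=\Bigl[\,\sum_{k\geq2}\{L_{jk},Y_k\},R\Bigr], $$
where we used that $R$ commutes with $L_{jk}$ for $j,k\geq2$. On the other hand, $[L_{ab},Y_j]=\delta_{bj}Y_a-\delta_{aj}Y_b$ for $a,b\geq2$, so that
$$ [C,Y_j]=-\frac12\sum_{a,b\geq2}\{L_{ab},[L_{ab},Y_j]\}=\sum_{k\geq2}\{L_{jk},Y_k\}. $$
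Together,
\begin{equation}\label{eq:matrix}
2\lambda\{Y_j,R\}=[[C,Y_j],R].
\end{equation}
Both $C$ and $R$ are scalar on $W_\tau$ and on $W_{\tau'}$. A non-zero component of $Y_j$ between these spaces, in either direction, thus yields
$$ 2\lambda\,(q_\tau+q_{\tau'})=\bigl(c(\tau')-c(\tau)\bigr)(q_\tau-q_{\tau'}). $$
By (b) we have $c(\tau')-c(\tau)=2h$, and \eqref{eq:recursion} follows.
\end{proof}

\subsection{Solving the recursion}

\begin{theorem}\label{thm:main}
We have $q_\tau=p_\tau$ for all $\tau\preceq\sigma$. Consequently, for every $\lambda\in\C$,
$$ \widehat K_{\sigma,\lambda}(\xi)=\gamma(\lambda)\,\|\xi\|^{-2\lambda}\sum_{\tau\preceq\sigma}p_\tau(\lambda)\,\pr_{W_\tau(\xi)}\qquad(\xi\in\R^n\setminus\{0\}). $$
Moreover, $K_{\sigma,\lambda}\neq0$ for every $\lambda\in\C$.
\end{theorem}

\begin{proof}
The polynomials $p_\tau$ also satisfy \eqref{eq:recursion}. Indeed, if $\tau_i\geq0$, then passing from $p_\tau$ to $p_{\tau+\varepsilon_i}$ inserts the factor $h-\lambda$ and removes the factor $h+\lambda$. If $\tau_i<0$, then $\rho-i=\frac12$, and it inserts $-h+\lambda$ and removes $-h-\lambda$.

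By Lemma~\ref{lem:recursion}, the rational function $q_\tau/p_\tau$ is therefore the same for linked weights. So the sum of all $W_\tau$ with $q_\tau/p_\tau=q_{\tau^+}/p_{\tau^+}$ is stable under the operators $Y_j$. It is also stable under $M_{e_1}$, hence under $\mathfrak{so}(n)$, and by irreducibility it equals $V_\sigma$. Thus $q_\tau/p_\tau$ does not depend on $\tau$.

In particular, $q_{\tau^+}p_{\tau^-}=q_{\tau^-}p_{\tau^+}$. Now
$$ p_{\tau^\pm}(\lambda)=\prod_{i=1}^{m-1}(\rho-i+\sigma_{i+1}\mp\lambda)_{\sigma_i-\sigma_{i+1}} $$
and $\rho-i>0$, so all zeros of $p_{\tau^+}$ are positive and all zeros of $p_{\tau^-}$ are negative. Hence $p_{\tau^+}$ divides $q_{\tau^+}$. Both have leading term $(-\lambda)^\ell$, so they are equal. This proves $q_\tau=p_\tau$, and the formula follows from Lemma~\ref{lem:FT} and \eqref{eq:spectral}.

Finally, $K_{\sigma,\lambda}$ is non-zero for $\Re\lambda>0$ by its definition, and for $\Re\lambda\leq0$ because there $\gamma(\lambda)p_{\tau^+}(\lambda)\neq0$.
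\end{proof}

\begin{remark}\label{rem:zeros}
In \cite{ABF} the kernel is a scalar multiple of $\|x\|^{2\lambda-n}\sigma(s_x)$, normalized to be entire in $\lambda$ and nowhere vanishing. Any such family equals $u(\lambda)K_{\sigma,\lambda}$ for an entire function $u$ without zeros, so Theorem~\ref{thm:main} applies to it with $u\gamma$ in place of $\gamma$.

The zeros of $\gamma$ are the points $\lambda=\rho+\sigma_1+j$, $j\in\mathbb{N}_0$. There $K_{\sigma,\lambda}$ is a multiple of the polynomial $\|x\|^{2j}Q(x)$, so its Fourier transform is non-zero but supported at the origin. Since a holomorphic renormalization cannot remove these zeros, the words ``nowhere vanishing'' in \cite[Theorem 3.5]{ABF} have to be dropped. The simplest counterexample is the trivial representation $\sigma$ with $\lambda=\rho$, for which the kernel is constant. The inner products of \cite[Theorem 3.8]{ABF} are not affected: they use the multiplier only at real parameters below $\rho$, where $\gamma$ is positive.
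\end{remark}

\begin{remark}
For $V_\sigma=\bigwedge^k\C^n$ with $1\leq k<\frac n2$ we have $p_{\tau^\pm}(\lambda)=\rho-k\mp\lambda$ and $\gamma(\lambda)=\pi^\rho4^\lambda/\Gamma(\rho+1-\lambda)$. This agrees with the formula of \cite{FO}, including the constant.
\end{remark}

\section{Application to intertwining operators}

It remains to pass from the kernel to the operator. The only issue is that elements of the principal series need not decay rapidly.

\subsection{The principal series}

Let $P=MAN$ be a minimal parabolic subgroup of $G$, and identify the opposite unipotent subgroup $\overline N$ with $\R^n$ as in \cite[Section 1.1]{ABF}. Let $\kappa(x)\in\SO(n+1)$ be the compact Iwasawa component of $x\in\overline N$. The non-compact picture $I_{\sigma,\lambda}$ of $\mathrm{Ind}_P^G(\sigma\otimes e^\lambda\otimes1)$ consists of the functions
\begin{equation}\label{eq:flat}
f_\lambda(x)=(1+\|x\|^2)^{-\lambda-\rho}F(\kappa(x)),
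\end{equation}
where $F:\SO(n+1)\to V_\sigma$ is smooth and $F(kg)=\sigma(g)^{-1}F(k)$ for $g\in M$. It contains $C_c^\infty(\R^n)\otimes V_\sigma$.

We use the standard construction of the Knapp--Stein operators (see \cite{KS}, \cite[Section 10.1]{Wallach}, and \cite[Chapter 8]{KoSp} for the form of the kernel). For $\Re\lambda>0$, the convergent integral $A_{\sigma,\lambda}f=K_{\sigma,\lambda}*f$ defines an intertwining operator $I_{\sigma,\lambda}\to I_{\sigma,-\lambda}$. Viewed as continuous operators on the fixed space of functions $F$, these extend meromorphically to all $\lambda\in\C$.

\subsection{The multiplier of the intertwining operator}

\begin{corollary}\label{cor:operators}
The family $A_{\sigma,\lambda}$ is entire and nowhere vanishing. For all $\lambda\in\C$ and $f\in I_{\sigma,\lambda}$ we have $\widehat{A_{\sigma,\lambda}f}=\widehat K_{\sigma,\lambda}\widehat f$ as distributions on $\R^n\setminus\{0\}$, with $\widehat K_{\sigma,\lambda}$ given by Theorem~\ref{thm:main}.
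\end{corollary}

\begin{proof}
For $f\in C_c^\infty(\R^n)\otimes V_\sigma$, the identity $A_{\sigma,\lambda}f=K_{\sigma,\lambda}*f$ continues analytically, and its right hand side is entire. The leading Laurent coefficient at a pole of $A_{\sigma,\lambda}$ would thus be a non-zero intertwining operator annihilating all such $f$. This is impossible, since by a partition of unity on $G/P$ their $G$-translates span $I_{\sigma,\lambda}$. So $A_{\sigma,\lambda}$ is entire, and it is non-zero because $K_{\sigma,\lambda}$ is.

Now fix $F$ in \eqref{eq:flat}. If $0<\Re\lambda<\frac n4$, then $f_\lambda\in L^1$ and $K_{\sigma,\lambda}\in L^1+L^2$, so the claimed identity is the usual convolution theorem. By \eqref{eq:flat}, both $f_\lambda$ and $A_{\sigma,\lambda}f_\lambda$ are entire families of tempered distributions. By Theorem~\ref{thm:main}, $\widehat K_{\sigma,\lambda}$ is an entire family of smooth functions on $\R^n\setminus\{0\}$. Hence both sides of the identity are entire with values in $\mathcal{D}'(\R^n\setminus\{0\})\otimes V_\sigma$, and they agree for all $\lambda$.
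\end{proof}

\end{document}
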